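\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}

\title[MOPs for a cubic weight]{Multiple orthogonal polynomials for a cubic weight: interlacing, uniform asymptotics and a new phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multiple orthogonal polynomials of type I, $(A_{n,m},B_{n,m})$, and of type II, $P_{n,m}$, for the weight $\exp(-N(z^3/3-tz))$, $N=n+m$, on two unbounded contours. For $t=0$, Mart\'inez-Finkelshtein and Silva studied their asymptotics when $n/N$ has a limit in $(0,1/2)$ other than a critical value $\alpha_c$. We treat all $t\ge0$ and all $1\le n\le m$, and for $t=0$ all $n,m\ge1$.

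The polynomials always exist, and the zeros of $A_{n,m}$ are real. They interlace with the real zeros of $P_{n,m}$, the smallest of these possibly excepted. This proves a conjecture of the same authors up to an exception that does occur. We find the limiting zero distributions and the strong asymptotics with no excluded value of $\lim n/N$, in terms of a rational parametrization of the spectral curve. For $B_{n,m}$ there is a phase just below $\alpha_c$ in which the limiting support separates the plane. This corrects the earlier description in that range.
\end{abstract}

\maketitle

\section{Introduction}

Denominators of Pad\'e approximants satisfy non-Hermitian orthogonality conditions on a contour that can be deformed freely. Their zeros nevertheless select one contour, and the theory of Stahl \cite{St} and of Gonchar and Rakhmanov \cite{GR} explains which. For Hermite--Pad\'e approximants the conditions are shared among several contours. The resulting multiple orthogonal polynomials (MOPs) have no comparable general theory, and much of what is known comes from examples.

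A basic example is the cubic weight with $n$ conditions on one contour and $m$ on another. The case $n=0$ was treated by Dea\~no, Huybrechs and Kuijlaars \cite{DHK}, and with a linear term in the potential by Huybrechs, Kuijlaars and Lejon \cite{HKL}. Filipuk, Van Assche and Zhang \cite{FVZ} found a Rodrigues formula for the type II polynomials and their zero distribution for $n=m$. Their formula and a positivity theorem of Clarkson, Loureiro and Van Assche \cite{CLV} give the existence of these polynomials for the weight $e^{-z^3}$.

The most complete results that we know of are due to Mart\'inez-Finkelshtein and Silva. In \cite{MS16} they constructed a vector critical measure for $e^{-z^3}$. In \cite{MS19} they used it, together with a Riemann--Hilbert analysis, to study MOPs of both types when $n/(n+m)\to\alpha\in(0,1/2)\setminus\{\alpha_c\}$, where $\alpha_c\approx0.258$. They expected their theorems to persist at $\alpha_c$, conjectured an interlacing property for all $n,m$, and left open the problem of parametrizing the spectral curve.

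Here we settle these three questions and extend the results to the potentials $z^3/3-tz$, $t\ge0$. The asymptotics hold along every sequence of indices, including those that approach $\alpha_c$, an axis or the diagonal. We also show that the description in \cite{MS19} of the zeros of $B_{n,m}$ fails for $\alpha$ slightly below $\alpha_c$, and we give the correct one.

The method is different from that of \cite{MS19}. A Laplace transform identifies the type I polynomials as Appell polynomials of combinations of Airy functions. This yields exact information on zeros, which a local WKB analysis then turns into asymptotics. The use of WKB solutions and Riccati equations to locate zeros is classical; see \cite{BBS,EGS} for arguments close to ours, and \cite{BHS} for other Rodrigues-type families. The logarithmic derivative of the Airy function, used in Lemma~\ref{lem:LP}, appears in a related role in \cite{JKM}.

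Section~\ref{sec:main} contains the statements. Sections~\ref{sec:exact} and \ref{sec:zeros} deal with finite $n,m$. The spectral curve is studied in Section~\ref{sec:curve}, the local analysis is done in Section~\ref{sec:wkb}, and the asymptotic theorems are proved in Section~\ref{sec:asym}.

\section{Statement of main results}\label{sec:main}

Let $\gamma_1$ run from $\infty e^{-2\pi i/3}$ to $+\infty$, and let $\gamma_2$ run from $\infty e^{-2\pi i/3}$ to $\infty e^{2\pi i/3}$. Fix $t\ge0$ and put
\[
V(z)=z^3/3-tz,\qquad N=n+m,\qquad k=m-n .
\]
We write $\H_\pm$ for the open upper and lower half planes, and $f^*(z)=\overline{f(\bar z)}$.

\begin{definition}
The type II polynomial $P_{n,m}$ is monic of degree $N$ and satisfies
\[
\int_{\gamma_1}z^jP_{n,m}e^{-NV}dz=0\quad(0\le j<n),\qquad
\int_{\gamma_2}z^jP_{n,m}e^{-NV}dz=0\quad(0\le j<m).
\]
The type I polynomials satisfy $\deg A_{n,m}<n$, $\deg B_{n,m}<m$ and
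\[
\int_{\gamma_1}z^jA_{n,m}e^{-NV}dz+\int_{\gamma_2}z^jB_{n,m}e^{-NV}dz=\delta_{j,N-1},\qquad 0\le j<N.
\]
\end{definition}

For $t=0$ these are the polynomials of \cite{MS19}, up to a dilation by $3^{1/3}$ and constant factors. We assume $1\le n\le m$. For $t=0$ this is no restriction: the reflection $z\mapsto e^{2\pi i/3}\bar z$ exchanges the contours, and hence $n$ with $m$ and $A$ with $B$.

\begin{thm}\label{thm:finite}
Let $t\ge0$ and $1\le n\le m$.
\begin{enumerate}[(i)]
\item The three polynomials exist and are unique, $\deg A_{n,m}=n-1$ and $\deg B_{n,m}=m-1$. Moreover, $P_{n,m}$ and $A_{n,m}$ are real, and
\begin{equation}\label{sym}
B_{n,m}+B_{n,m}^*=-A_{n,m}.
\end{equation}
\item All zeros of $A_{n,m}$ are real and simple.
\item Let $x_0$ be the minimum of $0$ and the real zeros of $P_{n,m}$. The zeros of $P_{n,m}$ and $A_{n,m}$ in $(x_0,\infty)$ are simple and strictly interlace, and the largest belongs to $P_{n,m}$.
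\end{enumerate}
\end{thm}

The conjecture in \cite[Section 9]{MS19} concerns the zeros on the interval $\Delta_1$ defined below. Part (iii) proves it to the right of the smallest real zero of $P_{n,m}$. That zero has to be excluded: for $t=0$, $P_{4,4}$ is a dilate of $z^2(z^3-2)(z^3-10)$, which has a double zero at the left endpoint of $\Delta_1$.

We turn to asymptotics. For $\alpha\in[0,1/2]$ define $\beta,q\ge0$ by
\[
\beta^2=t+2q,\qquad 2q\beta=1-2\alpha .
\]
Thus $\beta=0$ only if $(\alpha,t)=(1/2,0)$. The \emph{spectral curve} is
\begin{equation}\label{cubic}
\chi(\lambda):=(\lambda-z)(\lambda^2-\beta^2)-q\lambda+\tfrac12=0,
\quad\text{or}\quad
z=Z(\lambda):=\lambda+\frac{\frac12-q\lambda}{\lambda^2-\beta^2}.
\end{equation}
For a root $\lambda=\lambda(z)$ put $s=\lambda^2-\beta^2$, $h(\lambda)=\re\Phi(\lambda)$ and
\[
\Phi(\lambda)=\tfrac23\lambda^3-2q\lambda-zs+\alpha\log(\lambda-\beta)+(1-\alpha)\log(\lambda+\beta),
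\]
where the first logarithm is omitted if $\alpha=0$. Since $\partial_\lambda\Phi=2\lambda(Z(\lambda)-z)$, we have $d\Phi/dz=-s$.

\begin{prop}\label{prop:curve}
\begin{enumerate}[(i)]
\item For $z\in\H_+$, equation \eqref{cubic} has one root $\lambda_2$ in $\overline{\H}_-$ and two in $\H_+$. The latter are interchanged around their only branch point $b_2\in\H_+$. Their boundary values on $\R$ are $\lambda_L<-\beta$ and another root $\lambda_R$.
\item For real $z$ there are non-real roots exactly on an interval $(a_1,b_1)$ with $b_1>0$. Here $a_1=-\infty$ if $\beta=0$, and $a_1=b_1=Z(\beta)$ if $\alpha=0$.
\item Continue $\psi=h(\lambda_R)-h(\lambda_L)$ to $\H_+$, where it is defined up to sign. Exactly one level curve of $|\psi|$ in $\H_+\setminus\{b_2\}$ is bounded. It joins $b_2$ to the unique zero $a_*$ of $\psi$ in $(-\infty,0]$.
\end{enumerate}
\end{prop}

Let $\Delta_2$ be the union of the closure of this curve and its complex conjugate. Put $\Delta_1=[\max(a_1,a_*),b_1]$. Put $\Delta_3=[a_1,a_*]$ if $a_1<a_*$, and $\Delta_3=\emptyset$ otherwise. In $\H_+\setminus\Delta_2$ let $\lambda_1$ be the root with $\lambda_1\sim z$ at infinity, and let $\lambda_3$ be the remaining root. By reflection, $\lambda_1$, $\lambda_2$, $\lambda_3$ are holomorphic off $\Delta_1\cup\Delta_2$, $\Delta_1\cup\Delta_3$, $\Delta_2\cup\Delta_3$, respectively. We write $s_j,\Phi_j,h_j$ accordingly. The $h_j$ are continuous in $\C$. Finally, let
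\[
\Omega=\{z\in\H_-:\ h_2(z)<h_3(z)\},
\]
\[
U_P=h_1+\re V,\qquad U_A=-h_2,\qquad
U_B=\begin{cases}-h_2&\text{in }\Omega,\\-h_3&\text{elsewhere.}\end{cases}
\]

\begin{thm}\label{thm:weak}
Let $t\ge0$, $1\le n\le m$, $N\to\infty$ and $n/N\to\alpha\in[0,1/2]$. For $Q=P,A,B$, the function $U_Q$ is continuous and subharmonic in $\C$, and
\[
\frac1N\sum_{Q_{n,m}(\zeta)=0}\delta_\zeta\ \stackrel{*}{\longrightarrow}\ \mu_Q,
\]
where $\mu_Q$ is the Riesz measure of $U_Q$.
\end{thm}

In the next theorem the domains are those of the limit $\alpha$. The right-hand sides are computed with $n/N$ in place of $\alpha$, using the root that tends to $\lambda_j$. Square roots are positive for large positive $z$. With $\beta$ also computed at $n/N$, put
\[
\epsilon_N=\frac1{N\beta^2+N^{1/3}}.
\]
Thus $\epsilon_N\le N^{-1/3}$ always, and $\epsilon_N=O(1/N)$ unless $(\alpha,t)=(1/2,0)$.

\begin{thm}\label{thm:strong}
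Under the assumptions of Theorem~\ref{thm:weak}, there are nonzero constants $c_A,c_B$, depending on $n,m$, such that, locally uniformly,
\begin{align}
P_{n,m}&=\frac{e^{N(\Phi_1+V)}}{\sqrt{Z'(\lambda_1)}}\,(1+O(\epsilon_N))&&\text{in }\C\setminus(\Delta_1\cup\Delta_2),\label{asP}\\
A_{n,m}&=\frac{c_A}{2\pi}\,\frac{e^{-N\Phi_2}}{\sqrt{-Z'(\lambda_2)}}\,(1+O(\epsilon_N))&&\text{in }\C\setminus(\Delta_1\cup\Delta_3),\label{asA}\\
B_{n,m}&=\frac{ic_B}{2\pi}\,\frac{e^{-N\Phi_3}}{\sqrt{Z'(\lambda_3)}}\,(1+O(\epsilon_N))&&\text{in }\C\setminus(\overline\Omega\cup\Delta_2).\label{asB}
\end{align}
On compact subsets of $\Omega$, $B_{n,m}/A_{n,m}\to-1$ exponentially fast. If $(\alpha,t)\ne(1/2,0)$, one can take $c_A=\sqrt{2\pi n}\,(n/e)^n/n!$ and $c_B=1$.
\end{thm}

\begin{remark}\label{rem:param}
Let $t=0$, so that $\beta=(1-2\alpha)^{1/3}$. Substitution shows that
\[
z=3^{-1/3}Z(\lambda),\qquad \xi=3^{1/3}(\lambda^2-\beta^2)-z^2
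\]
parametrizes the curve of \cite{MS16,MS19},
\[
\xi^3-(3z^4-3z-c)\xi-2z^6+3z^3+cz^2-3\alpha(1-\alpha)=0,\qquad c=-\tfrac14\,3^{5/3}\beta^4 .
\]
This answers the question in \cite[Remark 2.10]{MS19}. By the uniqueness in Proposition~\ref{prop:curve}(iii), for $0<\alpha<1/2$ our sets $\Delta_j$ are the dilated supports of the components $\mu_j$ of their critical measure. Likewise $\mu_P$ and $\mu_A$ correspond to $\mu_1+\mu_2$ and $\mu_1+\mu_3$.
\end{remark}

For $t=0$, the value $\alpha_c\in(0,1/2)$ is characterized by $a_*<a_1$ for $\alpha<\alpha_c$ and $a_*>a_1$ for $\alpha>\alpha_c$; see \cite[Theorem 2.3]{MS19}.

\begin{thm}\label{thm:loop}
Let $t=0$. There is $\alpha_1<\alpha_c$ such that, for $\alpha_1<\alpha<\alpha_c$, the set $\Omega$ is relatively compact in $\H_-$ and contains a subarc of $\Delta_2$. The measure $\mu_B$ vanishes on this subarc, and its support separates the plane.
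\end{thm}

This contradicts Theorems 2.5(i) and 2.9 of \cite{MS19}, according to which $\mu_B=\mu_2$ for all $\alpha<\alpha_c$. The proof of Proposition 4.2(i) there does not account for level curves with both ends on $\Delta_2$. The conclusions of \cite{MS19} on the zeros of $P_{n,m}$ and $A_{n,m}$ agree with ours.

\begin{remark}
Theorem~\ref{thm:finite}(i) fails for a dense set of $t<0$. Indeed, let $m=n+1$ and $\Ai(N^{2/3}t)=0$. Then $e^{NV}(e^{-NV})^{(n)}$ has degree $N-1$ and satisfies all the type II conditions, so no type I pair exists. We do not determine the best $\alpha_1$, nor $c_A,c_B$ when $(\alpha,t)=(1/2,0)$. The potentials of higher degree explored numerically in \cite{MS19} remain open.
\end{remark}

\section{Exact formulas and auxiliary functions}\label{sec:exact}

In Sections~\ref{sec:exact} and \ref{sec:zeros} the weight is $w=e^{-V}$. To return to $e^{-NV}$, replace $t$ by $N^{2/3}t$ and $z$ by $N^{1/3}z$, then multiply $P_{n,m}$ by $N^{-N/3}$ and $A_{n,m},B_{n,m}$ by $N^{N/3}$.

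We use the following result \cite[Theorem 1.1]{CLV}. For $t\ge0$ the system
\begin{equation}\label{string}
\beta_k^2=t+q_k+q_{k+1},\qquad q_kd_k=k,\qquad d_k:=\beta_k+\beta_{k-1},
\end{equation}
with $q_0=0$ and $\beta_0=-\Ai'(t)/\Ai(t)$, has a solution with $\beta_k>0$ and $q_{k+1}>0$ for all $k\ge0$. Terms containing the factor $q_0$ are read as $0$. Let
\[
p_0=1,\qquad p_{k+1}=(z+\beta_k)p_k+q_kp_{k-1},\qquad u_{n,k}=\Big(-\frac d{dz}\Big)^n(p_kw).
\]
Then $u_{n,k}/w$ is a real monic polynomial of degree $2n+k$. We claim that $y=u$ satisfies, for $n,k\ge0$,
\begin{align}
y_{n+1,k}=-y_{n,k}'&=y_{n,k+2}-d_{k+1}y_{n,k+1},\label{R1}\\
(z+\beta_k)y_{n,k}&=y_{n,k+1}-q_ky_{n,k-1}+ny_{n-1,k}.\label{R2}
\end{align}
By differentiation it suffices to take $n=0$, and then \eqref{R2} is the definition. For $k=0$, \eqref{R1} says $\beta_0^2=t+q_1$. Differentiating \eqref{R2} reduces the induction step in $k$ to
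\[
d_{k+2}+\beta_k=d_{k+1}+\beta_{k+2},\quad d_{k+1}(\beta_{k+1}-\beta_k)=q_{k+2}-q_k,\quad q_{k+1}d_{k+1}=q_kd_k+1,
\]
all of which follow from \eqref{string}.

Introduce the entire functions
\[
F_k(s)=\frac1{2\pi i}\int_{\gamma_2}p_kw\,e^{sz}dz,\qquad G_k(s)=\frac1{2\pi i}\int_{\gamma_1}p_kw\,e^{sz}dz .
\]
Then $F_0=\Ai(t+s)$, $G_0=\frac12(\Ai-i\Bi)(t+s)$ and $G_k+G_k^*=F_k$. By \eqref{R1} and \eqref{R2}, both families satisfy
\begin{equation}\label{Frec}
F_{k+2}=sF_k+d_{k+1}F_{k+1},\qquad F_k'=F_{k+1}-\beta_kF_k-q_kF_{k-1}.
\end{equation}
Since $F_1(0)=0$, the first relation gives $F_k(0)=0$ for $k\ge1$. The second then gives $F_k^{(j)}(0)=0$ for $j<k$. So $f_k=(-s)^{-k}F_k$ is entire, and
\begin{equation}\label{frec}
f_k=sf_{k+2}+d_{k+1}f_{k+1},\qquad f_k(0)=\frac{\Ai(t)}{d_1\cdots d_k}>0 .
\end{equation}
The Wronskian of $F_0,G_0$ is $1/(2\pi i)$, so $F_kG_{k+1}-F_{k+1}G_k=(-s)^k/(2\pi i)$. Hence
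\begin{equation}\label{G0}
G_k(0)=\frac1{2\pi i\,f_{k-1}(0)}=\frac1{2\pi i\,d_kf_k(0)}\qquad(k\ge1).
\end{equation}
Also $G_0(0)\ne0$. Below, $[s^j]$ extracts a Taylor coefficient at $0$.

\begin{prop}\label{prop:exact}
For $0\le n\le m$ and $m\ge1$ the MOPs are unique, and $P_{n,m}=u_{n,k}/w$,
\begin{equation}\label{appell}
A_{n,m}=(-1)^k[s^{m-1}]\,e^{sz}F_k(s),\qquad B_{n,m}=-(-1)^k[s^{m-1}]\,e^{sz}G_k(s).
\end{equation}
\end{prop}

\begin{proof}
The transforms of $u_{n,k}$ along $\gamma_1$ and $\gamma_2$ are $s^nG_k=O(s^n)$ and $s^nF_k=O(s^m)$. These are the type II conditions. (For $t=0$ this is the Rodrigues formula of \cite{FVZ}.)

For the pair \eqref{appell}, the $j$th type I moment is
\[
2\pi i(-1)^k[s^{m-1}]\big(F_kG_0^{(j)}-G_kF_0^{(j)}\big).
\]
Let $y''=(s+t)y$ and let $p$ be monic of degree $l$. By induction, $p(\partial_s)y=ay+by'$ with polynomials $a,b$ independent of $y$, where $2\deg a\le l$ and $2\deg b+1\le l$. The one that attains its bound is monic. Now $F_k=p_k(\partial_s)F_0$ and $G_k=p_k(\partial_s)G_0$. So the expression in parentheses is a polynomial of degree at most $(k+j-1)/2$. For $j<N-1$ this is less than $m-1$. For $j=N-1$ the leading term is $(-1)^ks^{m-1}/(2\pi i)$. This gives the type I conditions.

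Suppose that $Q\ne0$ has degree $l<N$ and satisfies the type II conditions. Choose $n'\le n$ and $m'\le m$ with $n'\le m'$ and $n'+m'=l+1$. Integrating $Q$ against the type I pair of index $(n',m')$ gives both $0$ and the leading coefficient of $Q$. This is impossible, so the moment matrix is invertible and both problems have unique solutions.
\end{proof}

The leading terms of $A_{n,m}$ and $B_{n,m}$ are
\begin{equation}\label{lead}
\frac{f_k(0)}{(n-1)!}\,z^{n-1},\qquad -\frac{(-1)^kG_k(0)}{(m-1)!}\,z^{m-1}.
\end{equation}
Together with $G_k+G_k^*=F_k$, this proves Theorem~\ref{thm:finite}(i).

\begin{lem}\label{lem:LP}
All zeros of $f_k$ are real and negative.
\end{lem}

\begin{proof}
Consider the nonzero meromorphic functions $R(s)=c+\sum_j\rho_j/(s+\tau_j)$ with $c,\rho_j\ge0$ and $\tau_j>0$. Such a function has no zeros or poles outside $(-\infty,0)$. Nevanlinna's representation of $1/R$ shows that $(1/R(s)-1/R(0))/s$ has the same form, unless it vanishes identically.

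Put $R_k=f_{k+1}/f_k$. If $-\tau_j<0$ are the zeros of $\Ai(t+s)$, Hadamard's product gives $R_0=\sum_j\tau_j^{-1}/(s+\tau_j)$. By \eqref{frec}, $R_{k+1}=(1/R_k-1/R_k(0))/s$ and $R_{k+1}(0)>0$. So every $R_k$ has the above form, and $f_k=f_0R_0\cdots R_{k-1}$.
\end{proof}

We need the functions of the second kind
\[
v_{n,k}(z)=\frac1{2\pi i}\int_{\gamma_2}\frac{u_{n,k}(x)}{z-x}\,dx,\qquad
v^+_{n,k}(z)=\frac1{2\pi i}\int_{\gamma_1}\frac{u_{n,k}(x)}{x-z}\,dx .
\]
They are defined to the right of $\gamma_2$ and to the left of $\gamma_1$, respectively, and continue to entire functions. They satisfy \eqref{R1}, and also \eqref{R2} for $n\ge1$, since the integrals of $u_{n,k}$ then vanish. We have $v_{n,k}=\int_0^\infty s^nF_k(s)e^{-sz}ds$. So Lemma~\ref{lem:LP} gives
\begin{equation}\label{vpos}
(-1)^kv_{n,k}>0\quad\text{on }\R .
\end{equation}
By the Sokhotski--Plemelj formula, $u_{n,k}-v_{n,k}$ is the Cauchy transform of $u_{n,k}$ on the left of $\gamma_2$. As $\gamma_2$ is homologous to $\gamma_1-\bar\gamma_1$, we get
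\begin{equation}\label{uv}
u_{n,k}-v_{n,k}=2\re v^+_{n,k}\quad\text{on }\R .
\end{equation}

The next identities are a form of the usual duality between the two types; compare \cite{GKV}.

\begin{lem}
For $n\ge1$ and $C=(-1)^k(n-1)!\,(m-1)!$,
\begin{equation}\label{wedge}
\begin{aligned}
CA_{n,m}w&=u_{n-1,k+1}v_{n-1,k}-u_{n-1,k}v_{n-1,k+1},\\
CB_{n,m}w&=u_{n-1,k+1}v^+_{n-1,k}-u_{n-1,k}v^+_{n-1,k+1}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Let $p=u_{n-1,k}/w$ and $\hat p=u_{n-1,k+1}/w$, and consider the symmetric polynomial $K(z,x)=(\hat p(z)p(x)-p(z)\hat p(x))/(z-x)$. Divided by $w(z)$, the right-hand sides are $\frac1{2\pi i}\int_{\gamma_2}Kw\,dx$ and $-\frac1{2\pi i}\int_{\gamma_1}Kw\,dx$. These are polynomials, and by orthogonality their leading terms are $C$ times those in \eqref{lead}. Their $j$th type I moment is
\[
\frac1{2\pi i}\int_{\gamma_1}\!\int_{\gamma_2}\frac{z^j-x^j}{z-x}\big(\hat p(z)p(x)-p(z)\hat p(x)\big)w(x)w(z)\,dx\,dz .
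\]
A monomial $z^ix^l$ with $i+l=j-1$ contributes only if $i\ge n-1$ and $l\ge m-1$. So the moments vanish for $j<N-1$, and uniqueness finishes the proof.
\end{proof}

Finally we derive a differential system. For $n\ge1$, \eqref{R1} and \eqref{R2} give
\begin{align}
y_{n,k+1}&=(z+\beta_k)y_{n,k}+q_ky_{n-1,k+1}-(n+k)y_{n-1,k},\label{S1}\\
y_{n+1,k}&=(z-\beta_k)y_{n,k+1}+q_{k+1}y_{n,k}-ny_{n-1,k+1}.\label{S2}
\end{align}
For $y=u$, \eqref{S2} holds for $n=0$ too. Write $y=y_{n,k}$ and $r=\beta_ky-y_{n,k+1}$, and let a dot denote $-d/dz$. Then \eqref{S1} and \eqref{S2}, with $n+1$ in place of $n$, become
\begin{equation}\label{ode}
\begin{aligned}
\dot r&=-z\dot y+(n+1+q_k\beta_{k-1})y+q_kr,\\
\ddot y&=-z\dot r-(q_k+t)\dot y+q_k\beta_k\beta_{k-1}y+(n+1+q_k\beta_k)r .
\end{aligned}
\end{equation}
This is a first order linear system for $(y,r,\dot y)$, solved by $u$, $v$ and $v^+$ for all $n,k\ge0$.

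By \eqref{Frec}, the residues $\res_{s=0}s^nF_k(s)e^{-sz}$, and those with $G_k$, satisfy \eqref{R1} and \eqref{R2} for all integers $n$. In view of \eqref{appell}, $A_{n,m}(-z)$ and $B_{n,m}(-z)$ are first components of solutions of \eqref{ode} with $n$ replaced by $-m$.

\section{Real zeros and interlacing}\label{sec:zeros}

Call $T_{n,k}(x)=(u_{n,k},-u_{n,k+1},u_{n+1,k})(x)$ \emph{definite} if its entries are all $\ge0$ or all $\le0$.

\begin{lem}\label{lem:cone}
If $x>0$, then $T_{n,k}(x)$ is not definite. If $x\le0$ and $T_{n,k}(x)$ is definite, then $u_{n,k}$ and $u_{n+1,k}$ have no zeros in $(-\infty,x)$.
\end{lem}

\begin{proof}
Let $x>0$. For $k\ge1$, \eqref{R1}, \eqref{R2} and \eqref{S2} give
\[
-(n+k)u_{n,k-1}=u_{n+1,k}-(x+\beta_{k-1})u_{n,k+1}+\big(d_k(x+\beta_k)-q_{k+1}\big)u_{n,k}.
\]
Here $d_k\beta_k>\beta_k^2\ge q_{k+1}$. Also $u_{n+1,k-1}=u_{n,k+1}-d_ku_{n,k}$. Hence, if $T_{n,k}(x)$ is definite, so is $T_{n,k-1}(x)$, and we may assume $k=0$.

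Put $u_n=u_{n,0}$ and $r_n=\beta_0u_n-u_{n,1}$. Then $u_n,r_n,u_{n+1}$ are all $\ge0$ or all $\le0$ at $x$. By \eqref{ode},
\[
nu_{n-1}=r_n+xu_n,\qquad nr_{n-1}=u_{n+1}+xr_n+tu_n .
\]
So this property descends to $n=0$. But $u_0=w>0$ and $r_0=-xw<0$, a contradiction.

Now let $x\le0$. Up to a common sign, the vector $(y,r,\dot y)$ of $u_{n,k}$ is nonnegative at $x$. On $(-\infty,0]$ the matrix of \eqref{ode} has nonnegative off-diagonal entries. So the vector stays nonnegative to the left of $x$, and each component, times a positive integrating factor, is nondecreasing as we move left. A zero of $y$ or $\dot y$ in $(-\infty,x)$ would therefore make that analytic function vanish on an interval, which it does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(ii), (iii)]
Write $P=P_{n,m}$ and $A=A_{n,m}$. The real entire function $f_k$ has order at most $3/2$ and only real zeros. So it is a locally uniform limit of real polynomials with real zeros. By \eqref{appell}, $A=f_k(d/dz)\,z^{n-1}/(n-1)!$. The Hermite--Poulain theorem says that such operators preserve real-rootedness \cite[Ch.~VIII]{Le}. Hence $A$ has only real zeros.

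By Lemma~\ref{lem:cone}, neither $T_{n-1,k}(x)$ nor $T_{n,k}(x)$ is definite for $x>x_0$.

\emph{Zeros of $A$.} Let $A(x)=0$, so that $n\ge2$. By \eqref{wedge} and \eqref{vpos}, there is a real $c$ such that $y=u-cv$ has $y_{n-1,k}(x)=y_{n-1,k+1}(x)=0$. Put $D=y_{n,k}(x)$. If $D=0$, then $u_{n-1,k}\equiv cv_{n-1,k}$ by \eqref{ode}, which is false at $+\infty$. So $D\ne0$. By \eqref{S1}, $y_{n,k+1}(x)=(x+\beta_k)D$. Replacing $u$ by $y$ in \eqref{wedge} and differentiating, we get at $x$
\[
CA'w=-D\big((x+\beta_k)v_{n-1,k}-v_{n-1,k+1}\big)=-D\big((n-1)v_{n-2,k}-q_kv_{n-1,k-1}\big).
\]
By \eqref{vpos}, $A'(x)D<0$. This proves (ii).

Suppose that $P(x)D\le0$. Then $cv_{n,k}=u_{n,k}-D$ has the sign of $-D$ at $x$. By \eqref{vpos}, so do $u_{n-1,k}=cv_{n-1,k}$ and $-u_{n-1,k+1}=-cv_{n-1,k+1}$. Thus $T_{n-1,k}(x)$ is definite. Consequently $PA'<0$ at every zero of $A$ in $(x_0,\infty)$.

\emph{Zeros of $P$.} Let $P(x)=0$ with $x>x_0$. Denote by $e,f,g$ the values of $u_{n-1,k}$, $u_{n-1,k+1}$, $u_{n,k+1}$ at $x$. Since neither triple is definite, $ef>0$ and $g\,u_{n+1,k}(x)>0$.

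We claim that $fg<0$. For $x\le0$ this follows from \eqref{S2}, which reads $nf=(x-\beta_k)g-u_{n+1,k}(x)$. Let $x>0$ and suppose $fg>0$. By \eqref{S1}, $g=q_kf-me$, which forces $k\ge1$. By \eqref{R2}, $q_ku_{n,k-1}(x)=g+ne$ has the sign of $g$. Then $T_{n,k-1}(x)=(u_{n,k-1}(x),0,g)$ is definite, a contradiction.

So $e$, $f$ and $P'(x)w(x)=-u_{n+1,k}(x)$ have the same sign. By \eqref{wedge} and \eqref{vpos}, $A(x)$ has this sign too. Thus $P'A>0$ at every zero of $P$ in $(x_0,\infty)$.

These two sign conditions give strict interlacing. Both leading coefficients are positive, so the largest zero cannot belong to $A$.
\end{proof}

\begin{lem}\label{lem:vplus}
The function $v^+_{n,k}$ has no zeros in $\H_+$.
\end{lem}

\begin{proof}
We drop the indices. As in the proof of \eqref{wedge}, $(u'v-uv')/w$ is a polynomial of degree $N+2-(m+1)=n+1$. (It is the electrostatic partner of \cite{MOS}.) The function $(u-v)/v$ is smooth on $\R$ and tends to $0$ at $-\infty$. By Rolle's theorem and \eqref{uv}, $\re v^+$ has at most $n+1$ real zeros.

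Pushing $\gamma_1$ into $\H_-$ shows that $v^+\sim-n!\,G_k(0)z^{-n-1}$ uniformly in $\overline\H_+$. Let $K$ be the number of zeros in $\H_+$. Divide $v^+$ by the monic real polynomial formed with its real zeros. By the argument principle, the argument of the quotient increases along $\R$ by at least $(n+1+2K)\pi$. So $\re v^+$ has at least $n+2K$ real zeros, and $K=0$.
\end{proof}

\section{The spectral curve and its trajectories}\label{sec:curve}

\begin{proof}[Proof of Proposition~\ref{prop:curve}(i), (ii)]
We have $\chi(\beta)=\alpha$ and $\chi(-\beta)=1-\alpha$. So for non-real $z$ there is no real root, except for $\lambda\equiv\beta$ when $\alpha=0$. If $\beta>0$, then as $z\to\infty$ the roots are
\begin{equation}\label{infty}
z+O(z^{-1}),\qquad \beta+\frac{\alpha}{2\beta z}+O(z^{-2}),\qquad -\beta-\frac{1-\alpha}{2\beta z}+O(z^{-2}).
\end{equation}
If $\beta=0$, the last two are asymptotic to $\pm(2z)^{-1/2}$. This gives the number of roots in each half plane. Next,
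\[
(\lambda^2-\beta^2)^2Z'(\lambda)=\lambda^4-(2\beta^2-q)\lambda^2-\lambda+\beta^2(\beta^2+q).
\]
Let $\alpha,\beta>0$. The quartic is positive for $\lambda\le0$ and equals $-2\alpha\beta$ at $\beta$. By Descartes' rule it has one root in $(0,\beta)$, one in $(\beta,\infty)$, and a non-real pair. The critical values of the real ones are $a_1<b_1$. The real roots merge at $\beta$ if $\alpha=0$, and they are $0$ and $1$ if $\beta=0$.

A real cubic has no non-real double root. So, by the count above, the critical point in $\H_+$ has its critical value $b_2$ in $\H_+$. For $\lambda>\beta$ we have $Z=\lambda+\alpha/s-q/(\lambda+\beta)$, which gives $b_1>0$. Finally, $Z$ increases from $-\infty$ to $+\infty$ on $(-\infty,-\beta)$, which defines $\lambda_L$.
\end{proof}

The graph of $Z$ also shows the following. For $x<a_1$ we have $-\beta<\lambda_R<\lambda_2\le\beta$. For $x>b_1$ we have $\beta\le\lambda_2<\lambda_R$, and $\lambda_R$ increases. In between, $\lambda_R=\bar\lambda_2\in\H_+$. On all of $\R$,
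\begin{equation}\label{sumpos}
\lambda_R+\lambda_2=Z(\lambda_L)-\lambda_L>0 .
\end{equation}

If two roots are opposite, the third equals $z$, and then $2qz=1$. Hence the $s_j$ are distinct, and different from $q$, outside the finite set
\[
\mathcal T=\{a_1,b_1,b_2,\bar b_2,1/(2q)\}\cap\C .
\]
Also $\sum\lambda_j^2=z^2+2(\beta^2+q)$, so $\sum s_j=V'$. Therefore
\begin{equation}\label{trace}
h_1+h_2+h_3+\re V\ \text{ is constant.}
\end{equation}

\begin{lem}\label{lem:psi}
On $\R$, $\psi$ is strictly increasing and then strictly decreasing, and $\psi'>0$ on $(-\infty,\max(a_1,0)]$. Its derivative in the upward direction is $\im\lambda_R^2\ge0$.
\end{lem}

\begin{proof}
The last claim follows from $d\Phi/dz=-s$ and \eqref{sumpos}. Along $\R$ we have $\psi'=\lambda_L^2-\re\lambda_R^2$. This is positive for $x\le a_1$, and it decreases strictly to $-\infty$ for $x\ge b_1$. On $[a_1,b_1]$,
\[
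\psi'=\tfrac12(\lambda_L^2-x^2)+(\lambda_L^2-\beta^2-q).
\]
This decreases strictly for $x\ge0$. For $x\le0$ both terms are positive, because $\lambda_L<x$ and, by \eqref{cubic},
$\lambda_L(\lambda_L^2-\beta^2-q)=x(\lambda_L^2-\beta^2)-\frac12<0$.
\end{proof}

Call the level curves of $|\psi|$ in $\H_+\setminus\{b_2\}$ \emph{trajectories}. They are analytic, since $\psi$ has no critical points there. Near $b_2$, $\psi$ is the real part of a function that behaves like a nonzero multiple of $(z-b_2)^{3/2}$. So three trajectory arcs emanate from $b_2$.

\begin{lem}\label{lem:traj}
At most one trajectory is bounded. If there is one, it joins $b_2$ to a point of $\R$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:psi}, each level is attained at finitely many real points. So a bounded trajectory is closed, or each of its ends tends to $b_2$ or to a real point.

Suppose that trajectories of one level, possibly together with $b_2$ and a real point or segment, bound a Jordan domain $D\subset\H_+\setminus\{b_2\}$. A branch of $\psi$ is harmonic and nonconstant in $D$, and constant on $\partial D\cap\H_+$. It therefore has an extremum at an interior point of the real segment. By Lemma~\ref{lem:psi}, this must be a maximum of $h(\lambda_R)-h(\lambda_L)$. Hopf's lemma makes the upward derivative negative there, contrary to Lemma~\ref{lem:psi}. So no such $D$ exists.

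It follows that no trajectory from $b_2$ returns to $b_2$, and that at least two of the three are unbounded. A bounded trajectory that does not end at $b_2$ would bound a Jordan domain, possibly with a real segment. The unbounded trajectories cannot cross it, so this domain does not contain $b_2$. That has just been excluded.
\end{proof}

The existence of the bounded trajectory will come from the polynomials, in Section~\ref{sec:asym}.

\section{WKB analysis}\label{sec:wkb}

\subsection{The recurrence coefficients}

For $\kappa\ge0$ let $L(\kappa)\ge\sqrt t$ solve $L(L^2-t)=\kappa$, and put $\bar q(\kappa)=(L^2-t)/2$. Thus $2\bar qL=\kappa$.

\begin{lem}\label{lem:coef}
Uniformly in $t\ge0$ and $k\ge1$, with $L=L(k)$,
\[
q_k=\bar q(k)(1+O(L^{-6})),\quad \beta_k\beta_{k-1}=L^2(1+O(L^{-6})),\quad \beta_k=L+\tfrac12L'(k)+O(L^{-5}),
\]
\begin{equation}\label{f0}
f_k(0)=\frac{e^{k-2L^3/3}}{2\sqrt{\pi L}\,(2L)^k}(1+O(L^{-3})),\qquad
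G_k(0)=\frac{1+O(L^{-3})}{4\pi iLf_k(0)}.
\end{equation}
Formulas \eqref{f0} also hold for $k=0$, $t\ge1$.
\end{lem}

\begin{proof}
Put $\bar\beta_k^2=t+\bar q(k)+\bar q(k+1)$. We have $L'=1/(3L^2-t)=O(L^{-2})$, $\bar q'=LL'$ and $\bar q''=O(L^{-4})$. By Taylor's formula,
\[
\bar\beta_k=L+\tfrac12L'+O(L^{-5}),\qquad \bar\beta_{k-1}=L-\tfrac12L'+O(L^{-5}).
\]
(For $k=1$, $t\le1$ there is nothing to prove, since all quantities are bounded.) Hence $\bar q(k)(\bar\beta_k+\bar\beta_{k-1})=k\exp(O(L^{-6}))$.

Let $\eta_k=\log(q_k/\bar q(k))$ and $\eta_0=0$. From $2q_k\sqrt{t+q_k}\le k$ we get $q_k\le2\bar q(k)$. Then \eqref{string} bounds $q_k/\bar q(k)$ from below, so $\eta$ is bounded. Moreover $|\log(\beta_k/\bar\beta_k)|\le\frac12\max(|\eta_k|,|\eta_{k+1}|)$. So \eqref{string} gives
\[
|\eta_k|\le\tfrac12\max_{|j-k|\le1}|\eta_j|+O(L(k)^{-6}).
\]
The function $L(\kappa)$ increases and $L(\kappa)^3/\kappa$ does not. Therefore $L(j)^{-6}\le(1+i)^2L(k)^{-6}$ whenever $j\ge1$ and $|j-k|\le i$. Iterating the inequality gives $\eta_k=O(L^{-6})$, and the first three estimates follow.

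Next, $\frac1{2\pi i}\int_{\gamma_2}p_k^2w\,dz=(-1)^kk!\,f_k(0)$. Differentiating in $t$ and using orthogonality gives $\partial_t\log f_k(0)=-\beta_k$. The logarithmic $t$-derivative of the main term for $f_k(0)$ in \eqref{f0} is $-L-\frac12L'$. By \eqref{frec}, the ratio of $f_k(0)$ to that main term tends to $1$ as $t\to\infty$ with $k$ fixed. Since $\int_t^\infty L^{-5}dt=O(L^{-3})$, the first formula in \eqref{f0} follows. The second follows from \eqref{G0}. For $k=0$ both are the classical Airy asymptotics.
\end{proof}

\subsection{Limit potentials}

From now on we use the weight $e^{-NV}$ and assume $n/N\to\alpha$. The rescaled system \eqref{ode} is
\begin{equation}\label{sys}
\begin{aligned}
\dot r&=-z\dot y+(c-\delta)y+\hat qr,\\
\ddot y&=-z\dot r-(\hat q+t)\dot y+\Pi y+(c+\delta)r,
\end{aligned}
\end{equation}
where the dot now means $-\hbar\,d/dz$, and
\[
c=\tfrac12+\hbar,\quad \hat q=N^{-2/3}q_k,\quad \Pi=N^{-4/3}q_k\beta_k\beta_{k-1},\quad \delta=\hbar\,(q_k\beta_k-k/2).
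\]
Here $q_k,\beta_k$ are taken at $N^{2/3}t$. For $u,v,v^+$ we have $\hbar=1/N$. For $A_{n,m}$ and $B_{n,m}$, changing the signs of $z$ and $r$ gives the same system with $\hbar=-1/N$.

Let $\beta,q$ be computed at $n/N$, so that $L(k)=N^{1/3}\beta$. By \eqref{string}, $\hat q\Pi+\delta^2=q^2\beta^2$ exactly. Lemma~\ref{lem:coef} gives
\begin{equation}\label{est}
\begin{gathered}
\delta=O(1/N),\qquad \hat q=q+O(\epsilon_N),\qquad \Pi=q\beta^2+O(\epsilon_N),\\
\hat E:=\hat q(\hat q+t)+\Pi=q(q+t+\beta^2)+O(\epsilon_N/N).
\end{gathered}
\end{equation}
For $k=0$ these estimates are trivial.

So \eqref{sys} has the form $-\hbar\mathbf y'=M_N\mathbf y$ with $\mathbf y=(y,r,\dot y)$, and $M_N$ converges locally uniformly. By \eqref{cubic}, the limit matrix has eigenvalues $s_j$ and eigenvectors $\mathbf e_j=(1,-\lambda_j,s_j)$.

Let $\mathbf y_N$ be nonzero solutions, with $\hbar$ of a fixed sign $\pm$. The functions $\frac1N\log(\|\mathbf y_N(z)\|/\|\mathbf y_N(0)\|)$ are locally uniformly Lipschitz. We call any locally uniform subsequential limit $U$ a \emph{limit potential}, and we pass to the corresponding subsequence.

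\begin{lem}\label{lem:local}
Let $z_0\notin\mathcal T$, and label the roots near $z_0$ in any way.
\begin{enumerate}[(i)]
\item Near $z_0$, $U=\max_j(C_j\pm h_j)$ with constants $C_j\in[-\infty,\infty)$.
\item If $U$ is harmonic near $z_0$, then $U=C_j\pm h_j$ for a single $j$, and $\mathbf y_N/y_N\to\mathbf e_j$ uniformly near $z_0$.
\item $\frac1N\log(|y_N|/\|\mathbf y_N(0)\|)\to U$ in $L^1_{\rm loc}(\C)$. So $U$ is subharmonic, and the normalized zero counting measures of $y_N$ converge vaguely to its Riesz measure.
\end{enumerate}
\end{lem}

\begin{proof}
Near $z_0$ write $M_N=S_N\operatorname{diag}(s^N_i)S_N^{-1}$ with $S_N\to(\mathbf e_1,\mathbf e_2,\mathbf e_3)$. Fix $j$ and put $\mathbf y=S_N\mathbf x\exp(-\hbar^{-1}\int s_j^N)$. Then
\[
x_i'=\hbar^{-1}(s_j^N-s_i^N)x_i-(S_N^{-1}S_N'\mathbf x)_i .
\]
Take a small thin rhombus centred at $z_0$, oriented so that $\re((s_i-s_j)dz)/|dz|$, $i\ne j$, stays away from $0$ on all segments issuing from its acute vertices. Integrate the $j$th equation from $z_0$, with $x_j(z_0)=1$. Integrate each other equation, with initial value $0$, from the acute vertex from which its exponential kernel decays. For a small rhombus the resulting integral equation is a contraction, uniformly in $N$. Its solution has $|x_j-1|\le1/2$ and $x_i=O(1/N)$ for $i\ne j$. We obtain a basis
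\begin{equation}\label{basis}
\mathbf y^{(j)}=(\mathbf e_j+o(1))\exp\big(\hbar^{-1}(\Phi_j+o(1))\big),\qquad j=1,2,3 .
\end{equation}

Expand $\mathbf y_N$ in this basis. Pass to a further subsequence along which $\frac1N\log$ of the normalized moduli of the coefficients converges. This gives (i). Where the maximum is attained only once, one term dominates exponentially, so $\mathbf y_N/y_N\to\mathbf e_j$.

If $U$ is harmonic, each nonnegative harmonic function $U-(C_i\pm h_i)$ is either positive or identically zero. The differences $h_i-h_j$ are nonconstant, so only one vanishes. This gives (ii). In (iii) the functions are subharmonic, locally bounded above, and converge to $U$ almost everywhere along such subsequences. Hence they converge in $L^1_{\rm loc}$.
\end{proof}

\subsection{The subleading term}

\begin{lem}\label{lem:ricc}
Let $\lambda$ be a holomorphic simple root of \eqref{cubic} in a domain $D$, and suppose that $U=\pm h(\lambda)+\mathrm{const}$ in $D$. Then there are constants $C_N\neq0$ such that, locally uniformly in $D$,
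\[
y_N=C_N\,e^{\Phi(\lambda)/\hbar}\,Z'(\lambda)^{-1/2}(1+O(\epsilon_N)),
\]
where the right-hand side is computed at $n/N$.
\end{lem}

\begin{proof}
We work on compact subsets of $D\setminus\mathcal T$. The points of $\mathcal T$ are then covered by the maximum principle. By Lemma~\ref{lem:local}(ii), $\sigma=\dot y/y$ tends to $s$ and $\rho=r/y$ tends to $-\lambda$. By Cauchy's estimates, $\dot\sigma$ and $\dot\rho$ are $O(1/N)$. The first equation in \eqref{sys} reads
\begin{equation}\label{rho}
\rho(\sigma-\hat q)=c-\delta-z\sigma-\dot\rho .
\end{equation}
Multiply the second by $(\sigma-\hat q)/y$ and use \eqref{rho}. The result is
\begin{equation}\label{ricc}
\sigma^3+t\sigma^2-\hat E\sigma+q^2\beta^2-(c-z\sigma)^2=-(\sigma-\hat q)\dot\sigma-(c+\delta-\hat qz)\dot\rho .
\end{equation}
From here on, all quantities are computed at $n/N$. By \eqref{est}, the left side of \eqref{ricc} is $\mathcal F(\sigma)-2\hbar(\frac12-z\sigma)+O(\epsilon_N/N)$, where
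\[
\mathcal F(\sigma)=(\sigma+\beta^2)(\sigma-q)^2-(\tfrac12-z\sigma)^2 .
\]
Let $J=\partial_\lambda\chi=sZ'(\lambda)$. From \eqref{cubic} we get
\[
\tfrac12-zs=-\lambda(s-q),\quad \tfrac12-qz=(z-\lambda)(s-q),\quad \mathcal F(s)=0,\quad \mathcal F'(s)=(s-q)J .
\]
Both $J$ and $s-q$ stay away from $0$. So \eqref{ricc} gives $\sigma=s+O(1/N)$, and \eqref{rho} gives $\rho=-\lambda+O(\epsilon_N)$. These estimates may be differentiated. Substituting them in \eqref{ricc}, we find
\[
\sigma-s=\hbar\,\frac{(3\lambda-z)\lambda'-2\lambda}{J}+O(\epsilon_N/N).
\]
We have $J'/2=(3\lambda-z)\lambda'-\lambda$ and $s'/(2s)=\lambda/J$. So the fraction equals $\frac12\frac d{dz}\log Z'(\lambda)$. It remains to integrate $y'/y=-\sigma/\hbar$. Integration around closed loops shows that the square root is single-valued.
\end{proof}

\section{Asymptotics}\label{sec:asym}

We now identify the limit potentials up to additive constants. Lemma~\ref{lem:local} depends only on $\lim M_N$, so it still applies if $n$ and $m$ are both shifted by one and the scaling is kept.

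\begin{proof}[Proof of Theorems~\ref{thm:weak} and \ref{thm:strong} for $A_{n,m}$]
Suppose that a limit potential is harmonic in $\H_+$. By Lemma~\ref{lem:local}(ii), its complex derivative is locally one of the $\mp s_j$. It is single-valued, so it is $\mp s_2$, because the other two branches are interchanged around $b_2$. By Theorem~\ref{thm:finite}(ii) and Lemma~\ref{lem:vplus}, in $\H_+$
\begin{equation}\label{pure}
\text{the limit potential of $A_{n,m}$ is $-h_2$, and that of $v^+$ is $h_2$.}
\end{equation}
By symmetry and continuity, the former equals $U_A$ in $\C$. Since $U_A=\alpha\log|z|+O(1)$ at infinity, its Riesz measure has mass $\alpha$. So the vague convergence in Lemma~\ref{lem:local}(iii) is weak convergence. Lemma~\ref{lem:ricc} gives \eqref{asA} with some $c_A$.

Let $\beta>0$. The quotient of $A_{n,m}$ by $e^{-N\Phi_2}/\sqrt{-Z'(\lambda_2)}$ is holomorphic outside a fixed large circle, including at $\infty$. By the mean value property, its value at $\infty$ is $\frac{c_A}{2\pi}(1+O(\epsilon_N))$. By \eqref{infty}, the denominator has leading term
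\[
\sqrt{\frac{n}{2\beta N}}\Big(\frac{eN}n\Big)^n\frac{e^{k-2N\beta^3/3}}{(2\beta)^k}\,z^{n-1}.
\]
By \eqref{lead} and \eqref{f0}, the leading coefficient of $A_{n,m}$ is
\[
\frac{N^{n-1/2}}{(n-1)!}\,\frac{e^{k-2N\beta^3/3}}{2\sqrt{\pi\beta}\,(2\beta)^k}\,(1+O(1/N)).
\]
Their ratio gives the stated value of $c_A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curve}(iii), and of Theorems~\ref{thm:weak} and \ref{thm:strong} for $P_{n,m}$]
Let $\mathbf u,\mathbf v,\mathbf v^+$ be the solutions of \eqref{sys} with first components $u,v,v^+$. Let $U$ be a limit potential of $\mathbf u$.

\emph{Step 1: the zeros are bounded.} The recurrence for the $p_j$, continued by \eqref{S2} and \eqref{S1}, generates monic polynomials of consecutive degrees up to $P_{n,m}$. Its rescaled coefficients are bounded, by Lemma~\ref{lem:coef}. So the zeros are eigenvalues of a uniformly bounded banded matrix. Hence $U$ is harmonic for large $|z|$, and there it is $h(\lambda)+\mathrm{const}$ for the root $\lambda\sim z$.

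\emph{Step 2: $U-h_2$ is not constant on any open subset of $\H_+$.} Expand $\mathbf u\wedge\mathbf v$ in the products $\mathbf y^{(i)}\wedge\mathbf y^{(j)}$ of \eqref{basis}. Along a further subsequence, a single term dominates near each point of a dense open set. The first coordinate of $\mathbf e_i\wedge\mathbf e_j$ is $\lambda_i-\lambda_j\ne0$. By \eqref{wedge}, the first coordinate of $\mathbf u\wedge\mathbf v$ is a multiple of $A_{n+1,m+1}e^{-NV}$, taken with the present scaling. So \eqref{pure} and \eqref{trace} show that the dominant pair consists of the two roots other than $\lambda_2$.

The plane spanned by $\mathbf u$ and $\mathbf v$ therefore tends to a plane that does not contain $\mathbf e_2$. Thus $\mathbf u/u$ cannot tend to $\mathbf e_2$, and Lemma~\ref{lem:local}(ii) proves the claim.

\emph{Step 3: the support.} By Step 2, near a point of $\H_+\setminus\{b_2\}$ the term with $h_2$ can be dropped from the maximum in Lemma~\ref{lem:local}(i). So the support of the Riesz measure of $U$ is there either empty or an arc of a trajectory. Consequently its part in $\H_+\setminus\{b_2\}$ is a union of whole trajectories. These are bounded, by Step 1.

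This union is not empty. Otherwise the continuous function $U$ would be harmonic in $\H_+$, and so equal to $h_2+\mathrm{const}$, contrary to Step 2. By Lemma~\ref{lem:traj}, there is exactly one bounded trajectory. It joins $b_2$ to a real zero $a_*$ of $\psi$. Thus $\Delta_2$ and $\lambda_1$ are defined, and $U=h_1+\mathrm{const}$ on the connected set $\H_+\setminus\Delta_2$. By symmetry and continuity this holds in $\C$.

Suppose that $a_*>0$, and take $x\in(0,a_*)\setminus\mathcal T$. There $\lambda_1=\lambda_L$. By Lemma~\ref{lem:local}(ii), the rescaled triple $T_{n,k}/u_{n,k}$ tends to $(1,-\lambda_L-\beta,\lambda_L^2-\beta^2)$. This has positive entries, contrary to Lemma~\ref{lem:cone}. So $a_*\le0$, and Lemma~\ref{lem:psi} completes the proof of Proposition~\ref{prop:curve}.

\emph{Step 4: conclusion.} Theorem~\ref{thm:weak} for $P_{n,m}$ follows from Lemma~\ref{lem:local}(iii) and Step 1. Lemma~\ref{lem:ricc} gives \eqref{asP} up to a constant factor. Finally,
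\[
e^{N(\Phi_1+V)}=(\lambda_1-\beta)^n(\lambda_1+\beta)^m\exp\Big(\tfrac N3(z-\lambda_1)^2(z+2\lambda_1)+2Nq(z-\lambda_1)\Big),
\]
which is $z^N(1+O(1/z))$ at infinity, and $Z'(\lambda_1)\to1$. The mean value argument used for $A_{n,m}$ shows that the factor is $1+O(\epsilon_N)$.
\end{proof}

Put $H=h_2-h_3$, so that $\Omega=\{H<0\}\cap\H_-$. We record two properties of $H$.
\begin{enumerate}[(a)]
\item On $(-\infty,\min(a_1,a_*))$ we have $H'=\lambda_R^2-\lambda_2^2<0$, by \eqref{sumpos}.
\item In the interior of $\Delta_3$ we have $H=0$. The upward derivatives of $H$ and $-h_3$ there are $-2\im\lambda_R^2$ and $-\im\lambda_R^2$, both negative. By symmetry, $\Delta_3\subset\overline\Omega$.
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{thm:weak} and \ref{thm:strong} for $B_{n,m}$]
In $\H_+\setminus\Delta_2$ we know that $\mathbf u/u\to\mathbf e_1$ and $\mathbf v^+/v^+\to\mathbf e_2$. By \eqref{wedge} and \eqref{trace}, a limit potential $U$ of $B_{n,m}$ equals $-h_3$ in $\H_+$, after adding a constant. Along a further subsequence,
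\[
\tfrac1N\log|B_{n,m}/A_{n,m}|\to H+C\quad\text{in }\H_+\setminus\Delta_2,\qquad C\in[-\infty,\infty].
\]
By \eqref{sym},
\[
U=\max(-h_3,\,-h_2-C)\quad\text{in }\H_- .
\]
Since $U$ is finite and continuous, $C>-\infty$ and $H+C\ge0$ on $\R$. We claim that $C=0$.

If $\beta=0$, then $\Delta_3$ is a half line, so $C\ge0$ by (b). If $C>0$, then $U=-h_3$ on both sides of $\Delta_3$. By (b), $U$ would not be subharmonic. So $C=0$.

Let $\beta>0$. By \eqref{infty}, $H$ has a limit at infinity, possibly $+\infty$. By (a), the limit of $H+C$ is positive. So $U=-h_3$ near infinity, and Lemma~\ref{lem:ricc} applies around a large circle. By \eqref{infty}, $e^{-N\Phi_3}/\sqrt{Z'(\lambda_3)}$ has leading term
\[
(-1)^k\sqrt{\frac m{2\beta N}}\Big(\frac{eN}m\Big)^m(2\beta)^ke^{-k+2N\beta^3/3}z^{m-1}.
\]
By \eqref{lead} and \eqref{f0}, the leading coefficient of $B_{n,m}$ is
\[
i(-1)^k\frac{N^{m-1/2}}{(m-1)!}\,\frac{(2\beta)^ke^{-k+2N\beta^3/3}}{2\sqrt{\pi\beta}}\,(1+O(1/N)).
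\]
So \eqref{asB} holds near the circle with $c_B=1$. Comparison with \eqref{asA} gives $C=0$.

Thus $U=U_B$. Since $U_B=(1-\alpha)\log|z|+O(1)$ at infinity, no mass escapes, and Theorem~\ref{thm:weak} follows. On compact subsets of $\Omega$, the ratio $B_{n,m}^*/A_{n,m}$ is exponentially small. So \eqref{sym} gives the assertion in $\Omega$.

Lemma~\ref{lem:ricc} gives \eqref{asB} in the component of $\C\setminus(\overline\Omega\cup\Delta_2)$ that contains $\H_+\setminus\Delta_2$. This component contains real points with $H>0$: points near $-\infty$ if $\beta>0$, and points just to the right of $a_*$, where $H=\psi$, if $\beta=0$. At such points \eqref{sym} shows that $\bar c_B=c_B(1+O(\epsilon_N))$. Any other component lies in $\H_-$, and $H>0$ on it by the minimum principle. There $B_{n,m}/B_{n,m}^*\to-1$ exponentially fast, so \eqref{asB} follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
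As a simple zero of $\psi$, the point $a_*$ depends continuously on $\alpha$. So $a_*=a_1$ at $\alpha=\alpha_c$. By Lemma~\ref{lem:psi}, for $\alpha$ near $\alpha_c$ the arc $\Delta_2$ near $a_*$ is a graph $\{\varphi_\alpha(y)+iy\}$ that depends continuously on $\alpha$. At $\alpha_c$ its tangent is vertical, since $\lambda_R(a_1)$ is real.

On this arc $H=h_2-h(\lambda_R)$. By \eqref{sumpos}, as $z\to a_1$,
\[
\frac d{dz}\big(\Phi_2-\Phi(\lambda_R)\big)=\lambda_R^2-\lambda_2^2\sim-c\,(a_1-z)^{1/2},\qquad c>0 .
\]
At $\alpha=\alpha_c$ this gives
\[
H(\varphi_{\alpha_c}(y)+iy)=\tfrac23c\,y^{3/2}\big(\cos\tfrac{3\pi}4+o(1)\big)<0
\]
for small $y>0$. Fix such a $y$. The inequality persists for nearby $\alpha$. By symmetry, $\Omega$ then contains a subarc of $\Delta_2$.

Now let $\alpha<\alpha_c$. Then $H\to+\infty$ at infinity, and we claim that $H>0$ on $\R$. For $x<a_1$ the function $h_2-h(\lambda_R)$ is positive, since it decreases to $0$. Also $\psi>0$ on $(a_*,a_1]$. The function $H$ equals $h_2-h(\lambda_R)$ for $x\le a_*$, and $h_2-h(\lambda_R)+\psi$ for $x\ge a_*$. So $H>0$ on $(-\infty,a_1]$.

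We already know that $H\ge0$ on $\R$, so a zero $x>a_1$ would be a critical point of $H$. On $(a_1,b_1]$ we have $H=\psi$, whose only critical value is its positive maximum. For $x>b_1$, the derivative $H'=\lambda_L^2-\lambda_2^2$ can vanish only at $x=1/(2q)$. There $\lambda_2=-\lambda_L=\ell:=\sqrt{\beta^2+q}$, and since $t=0$,
\[
H=(1-2\alpha)\log\frac{\ell+\beta}{\ell-\beta}>0 .
\]
This proves the claim, so $\Omega$ is relatively compact in $\H_-$.

In $\Omega$, the function $U_B=-h_2$ is harmonic, so $\mu_B(\Omega)=0$. If $U_B$ were harmonic near a point of $\partial\Omega$, it would equal $-h_2$ near that point. Then $H=h_1+2h_2+\re V+\mathrm{const}$, which is subharmonic in $\H_-$ and nowhere locally constant, would have a local maximum there. This is impossible. Hence $\partial\Omega$ lies in the support of $\mu_B$, and that support separates the plane.
\end{proof}

\begin{thebibliography}{99}

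\bibitem{BHS} R.~B{\o}gvad, C.~H\"agg and B.~Shapiro, \emph{Rodrigues' descendants of a polynomial and Boutroux curves}, arXiv:2107.05710.

\bibitem{BBS} J.~Borcea, R.~B{\o}gvad and B.~Shapiro, \emph{Homogenized spectral problems for exactly solvable operators: asymptotics of polynomial eigenfunctions}, arXiv:0705.2822.

\bibitem{CLV} P.~A. Clarkson, A.~F. Loureiro and W.~Van Assche, \emph{Unique positive solution for an alternative discrete Painlev\'e I equation}, J. Difference Equ. Appl. \textbf{22} (2016); arXiv:1508.04916.

\bibitem{DHK} A.~Dea\~no, D.~Huybrechs and A.~B.~J. Kuijlaars, \emph{Asymptotic zero distribution of complex orthogonal polynomials associated with Gaussian quadrature}, J. Approx. Theory \textbf{162} (2010), 2202--2224.

\bibitem{EGS} A.~Eremenko, A.~Gabrielov and B.~Shapiro, \emph{High energy eigenfunctions of one-dimensional Schr\"odinger operators with polynomial potentials}, arXiv:math-ph/0703049.

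\bibitem{FVZ} G.~Filipuk, W.~Van Assche and L.~Zhang, \emph{Multiple orthogonal polynomials associated with an exponential cubic weight}, J. Approx. Theory \textbf{190} (2015), 1--37.

\bibitem{GKV} J.~S. Geronimo, A.~B.~J. Kuijlaars and W.~Van Assche, \emph{Riemann--Hilbert problems for multiple orthogonal polynomials}, in: Special Functions 2000, Kluwer, Dordrecht, 2001, 23--59.

\bibitem{GR} A.~A. Gonchar and E.~A. Rakhmanov, \emph{Equilibrium distributions and the rate of rational approximation of analytic functions}, Mat. Sb. \textbf{134(176)} (1987), 306--352.

\bibitem{HKL} D.~Huybrechs, A.~B.~J. Kuijlaars and N.~Lejon, \emph{Zero distribution of complex orthogonal polynomials with respect to exponential weights}, arXiv:1312.4376.

\bibitem{JKM} N.~Joshi, K.~Kajiwara and M.~Mazzocco, \emph{Generating function associated with the determinant formula for the solutions of the Painlev\'e II equation}, Ast\'erisque \textbf{297} (2004).

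\bibitem{Le} B.~Ya. Levin, \emph{Distribution of Zeros of Entire Functions}, revised ed., Amer. Math. Soc., Providence, RI, 1980.

\bibitem{MOS} A.~Mart\'inez-Finkelshtein, R.~Orive and J.~S\'anchez-Lara, \emph{Electrostatic partners and zeros of orthogonal and multiple orthogonal polynomials}, arXiv:2203.01419.

\bibitem{MS16} A.~Mart\'inez-Finkelshtein and G.~L.~F. Silva, \emph{Critical measures for vector energy: global structure of trajectories of quadratic differentials}, Adv. Math. \textbf{302} (2016), 1137--1232.

\bibitem{MS19} A.~Mart\'inez-Finkelshtein and G.~L.~F. Silva, \emph{Critical measures for vector energy: asymptotics of non-diagonal multiple orthogonal polynomials for a cubic weight}, Adv. Math. \textbf{349} (2019); arXiv:1805.01748. Statements and numbering are quoted from the arXiv version.

\bibitem{St} H.~Stahl, \emph{Orthogonal polynomials with complex-valued weight function. I, II}, Constr. Approx. \textbf{2} (1986), 225--251.

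\end{thebibliography}

\end{document}
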